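# Exact limit law for the relevant components of critical random Boolean networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The attractors of a critical random Boolean network are determined by its relevant components, whose scaling functions have so far been known only from numerical work. We derive in closed form the joint limit law of the number of nonfrozen nodes, the number of relevant nodes, and the number $m$ of relevant nodes with two relevant inputs. It is built from two Airy integrals and depends on the update functions through a single parameter $\kappa$. The proof covers any fixed number of inputs and needs no symmetry of the update functions. We show that the mean number of relevant components is $\frac13\ln N$ plus an explicit constant, and that its decrease with $\kappa$ is asymptotically half of the earlier estimate. We also obtain the law of the number of complex components and the exact asymptotics of the distribution of $m$.

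## I. Introduction

In Kauffman's model of gene regulation [1], each of $N$ binary nodes applies a random Boolean function to $K$ randomly selected nodes. The model has a frozen and a chaotic phase. At the critical boundary between them, a changed node affects one other node on average [2]. In critical networks, constant values typically spread to almost all nodes, which form the *frozen core* [3]. The nonfrozen nodes that feed a loop of nonfrozen nodes are called *relevant* [4]. They split into *relevant components*, which are either simple loops or *complex*.

For $K=2$, the numbers of nonfrozen and relevant nodes scale as $N^{2/3}$ and $N^{1/3}$ [5,6]. Kaufman, Mihaljev and Drossel [6] described both numbers by stochastic processes and obtained the scaling functions by simulation. Kaufman and Drossel [7] then studied the components. They argued that there is usually at most one complex component, counted topologies at fixed $m$, and estimated the mean number of components. Their expression for the distribution $p(m)$ contains a scaling function that had to be fitted.

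Mihaljev and Drossel [8] extended the scaling arguments to general $K$. Samuelsson and Socolar [9] gave exact recursions and a numerical scaling function for the nonfrozen nodes, assuming symmetry under inversion of inputs. Recent exact work concerns $K=1$, where complex components do not occur [10,11]. Scaling limits and Airy formulas are also known for the strongly connected components of critical random digraphs [12,13]. Those results do not describe relevant components, which include the paths between loops and depend on how the Boolean functions freeze.

Here we determine the limit law of the relevant subnetwork and prove convergence to it. The main tool is Brownian motion with a parabolic drift, familiar from critical epidemics [14], for which we use formulas of Groeneboom [15,16]. Section II derives the joint law of the node numbers. Section III treats the topology and the number of the components. Section IV analyzes $p(m)$ and the dependence on $\kappa$, and Section V summarizes the findings.

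## II. Numbers of nonfrozen and relevant nodes

We first define the ensemble and state the limit law. We then derive it in two stages, one for the frozen core and one for the relevant nodes. The letters $C$ and $c$ denote positive constants that do not depend on $N$. An event holds *with overwhelming probability* (w.o.p.) if its failure probability decays faster than every power of $N$.

### A. Model and limit law

Each node independently draws a function of $K$ variables from a fixed distribution. Functions may ignore some inputs. Each input is connected to an independently and uniformly chosen node.

We use the iterative definition of freezing of [6,7]. A node freezes when its function becomes constant after the values of the nodes already frozen are substituted, the other inputs being treated as independent variables. An input of a nonfrozen node is *effective* if the substituted function depends on it. A node is relevant if a directed path of effective links leads from it to a directed cycle of such links.

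Let $N_{nf}$ and $N_{rel}$ be the numbers of nonfrozen and relevant nodes, and let $N_{rel}+m$ be the number of effective inputs of relevant nodes. We will see that, with probability tending to one, $m$ is the number of relevant nodes with two relevant inputs.

To specify criticality, give each input of a random function an independent uniform mark in $(0,1]$. For an interval $I=(l,u]$, set the input to 0 if its mark is at most $l$, set it to 1 if its mark exceeds $u$, and leave it free otherwise. Let $F_0$ and $F_1$ be the probabilities that the function becomes identically 0 and identically 1, and put $\Phi(I)=(F_0,1-F_1]$. We regard an interval as the pair of its endpoints, so $l=u$ is allowed. The map $\Phi$ preserves inclusion. We make three assumptions.

1. The iterates of $\Phi$, started from $(0,1]$, shrink to a point $p_*\in(0,1)$.
2. If the inputs are independently 0 with probability $p_*$ and 1 otherwise, the mean number of inputs whose flip changes the output is one.
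3. The number $\beta$ defined next is positive.

For each unordered pair of inputs, fix all other inputs at random as in assumption 2. Let $\beta$ be the mean number of pairs for which the remaining function is reversible, that is, XOR or its negation. Let $\gamma$ be the mean number of pairs for which it takes one value three times and the other value once.

If the distribution is invariant under inversion of inputs, the length of $\Phi(I)$ is a function $g(x)$ of the length $x$ of $I$. Assumption 1 then says that $g(x)<x$ on $(0,1]$. For the $K=2$ ensembles of [7] one has $g(x)=x-\beta x^2$, and $\beta,\gamma$ are the parameters used there. For critical $K=3$ networks with independent biased truth table entries, $g(x)=x-x^2/6+11x^3/648$, with $\beta=1/6$ and $\gamma=4/3$. Some condition like assumption 1 is needed, because freezing can stall even in critical networks [17].

Following [7], we set

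$$
\kappa=1+\frac\gamma\beta,\qquad y=\frac{N_{nf}}{(N/\beta)^{2/3}},\qquad z=\frac{N_{rel}}{[N/(\beta+\gamma)]^{1/3}}. \tag{1}
$$

Define two parameter-free functions in terms of the Airy function:

$$
\eta(y)=\frac{2^{-1/3}}{2\pi}\int_{-\infty}^{\infty}\frac{e^{-i2^{1/3}sy}}{\mathrm{Ai}(is)}\,ds, \tag{2}
$$

$$
k(z,t)=\frac{2^{1/3}}{2\pi}\int_{-\infty}^{\infty}e^{i2^{1/3}st}\,\frac{\mathrm{Ai}(is+4^{1/3}z)}{\mathrm{Ai}(is)}\,ds. \tag{3}
$$

**Main result.** *Under assumptions 1–3, the triple $(y,z,m)$ converges in distribution as $N\to\infty$, together with all its moments. The limit has the density*

$$
\boxed{\,f(y,z,m)=\kappa^{1/3}\,e^{-(\kappa^2-1)y^3/6}\;\eta(y)\;k(z,\kappa^{2/3}y)\;\frac{(z^3/2)^m}{(m!)^2}\,} \tag{4}
$$

*for $y,z>0$ and $m=0,1,2,\dots$*

The last factor, which fixes the law of $m$ at given $z$, was found in [6,7]. The other factors determine the scaling functions $G(y)$, $P(z)$ and $p(m)$ of those papers, which are the three marginals of (4).

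### B. Stochastic process for the frozen core

**Reduction to intervals.** Give the $KN$ inputs independent uniform marks in $\{1,\dots,N\}$. For an integer interval $I$, substitute values as above. If $n_0$ functions become identically 0 and $n_1$ become identically 1, put $\Phi_N(I)=(n_0,N-n_1]$.

Iterating $\Phi_N$ from $(0,N]$ reproduces the law of the numbers of nodes frozen at 0 and at 1. To see this, freeze the network in rounds, revealing for each input only whether its source is frozen and at which value. Given the past, the free inputs have independent uniform sources among the nodes not yet substituted. Each therefore receives the value 0 or 1 with probability equal to the fraction of those nodes newly frozen at that value. The marks have the same transition probabilities. This construction is a two-valued version of the threshold representation of epidemics [18].

We may thus take $N_{nf}$ to be the length of the final interval $I_\infty$.

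**Expansion of the mean map.** For an interval with center $p_*+\zeta$ and length $x$,

$$
\begin{aligned}
\text{center of }\Phi(I)&=p_*+\Delta\zeta+O(\zeta^2+x^2),\\
\text{length of }\Phi(I)&=x-\beta x^2+O(x|\zeta|+x^3),
\end{aligned} \tag{5}
$$

with $|\Delta|<1$. Indeed, the law of an input is the Bernoulli law at $p_*+\zeta$ plus $x$ times the signed measure $\delta_{\rm free}-\frac12\delta_0-\frac12\delta_1$. Expand in $x$. At first order, $F_0$ and $F_1$ each decrease by $x/2$ times the mean number of sensitive inputs.

At second order, a pair of inputs contributes to the length the indicator that its two-variable function is nonconstant, minus the average sensitivities of this function to its two variables. This is $-1$ for reversible functions and $0$ for all others.

Finally, $\Delta=\lambda_+-\lambda_-$, where $\lambda_+$ and $\lambda_-$ are the mean numbers of inputs that are copied and inverted. Their sum is one. Both are positive because $\beta>0$ and $0<p_*<1$.

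**Location of the final interval.** Bernstein's inequality and a union bound give the following estimates w.o.p., for all integer intervals at once. The endpoints of $\Phi_N(I)$ lie within $N^{0.51}$ of their means. If $I$ has length $n$, the length of $\Phi_N(I)$ has variance at most $Kn$ and lies within $N^{0.01}\sqrt{n+1}$ of its mean.

By assumption 1, a fixed number of iterations confines $I_\infty/N$ to any prescribed neighborhood of $p_*$. Since $\Phi_N(I_\infty)=I_\infty$, Eq. (5) gives

$$
|\zeta|\le C(x^2+N^{-0.49}),\qquad
\frac{\beta n^2}{N}\le C\Big(n|\zeta|+\frac{n^3}{N^2}+N^{0.01}\sqrt{n+1}\Big),
$$

where $x=n/N$ is small. Hence w.o.p. $I_\infty$ satisfies $n\le N^{0.68}$ and $N|\zeta|\le N^{0.52}$. We call intervals with these two properties *central*.

**Reduction to one variable.** Fix nested intervals $I_n$ of length $n$ with centers $p_*N+O(1)$, and let $Z(n)$ be the length of $\Phi_N(I_n)$. A central interval $I$ of length $n$ treats only $O(N^{0.52})$ mark positions differently from $I_n$. By (5), the mean lengths of the two images differ by $O(N^{0.2})$. Bernstein's inequality therefore gives, w.o.p. for all central $I$,

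$$
\big|\text{length of }\Phi_N(I)-Z(n)\big|\le N^{0.28}. \tag{6}
$$

In particular, $n-Z(n)\le N^{0.28}$ at $n=N_{nf}$.

Conversely, suppose that $n-Z(n)\le-N^{0.3}$ for some $n\le N^{0.68}$. Slide an interval $I$ of length $n$ through the central positions. The center of $\Phi_N(I)$ minus the center of $I$ is $N(\Delta-1)\zeta+O(N^{0.51})$, which changes sign. It changes by $O(N^{0.01})$ per step, because w.o.p. no position carries more than $N^{0.01}$ marks. At some position the two centers thus agree to within $O(N^{0.01})$, and (6) gives $\Phi_N(I)\supset I$. By monotonicity, all iterates of $(0,N]$ contain this $I$, so $N_{nf}\ge n$.

Because the $I_n$ are nested, $Z(n)$ counts how many of $N$ independent, identically distributed thresholds are at most $n$. Its mean is $n-\beta n^2/N+O(N^{0.04})$. The Komlós–Major–Tusnády theorem [19] couples the counting function of $N$ uniform variables to $Ns+W(Ns)-sW(N)$, where $W$ is Brownian motion, with uniform error at most $\ln^2N$ w.o.p. Gaussian tail bounds for $W(N)$ and for the increments of $W$ then give, w.o.p.,

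$$
n-Z(n)=\beta n^2/N-W(n)+O(N^{0.2}),\qquad n\le N^{0.68}. \tag{7}
$$

Rescale $n$ by $(N/\beta)^{2/3}$ and the values in (7) by $(N/\beta)^{1/3}$. The leading terms become $Y_t=t^2+B_t$, with $B$ a standard Brownian motion. We have shown that w.o.p.

$$
L_-\le y\le L_+,\qquad L_\pm=\sup\{t\ge0:\ Y_t\le\pm\varepsilon_N\}, \tag{8}
$$

where $\varepsilon_N=CN^{-1/30}$ and $\sup\emptyset=0$. Almost surely no local minimum of $Y$ has the value zero. Both bounds therefore converge to the last zero $L$ of $Y$.

Equation (8) also gives tail bounds. For every fixed $j$,

$$
\Pr(y>t)\le Ce^{-ct^3}+O(N^{-j}),\qquad
\Pr(y\le\varepsilon)\le C(\varepsilon^{3/8}+N^{-1/40}). \tag{9}
$$

For the first, $L_+>t\ge2$ requires $B_s\le-ts/2$ for some $s\ge t$. For the second, take $\varepsilon\ge\varepsilon_N^2$. Then $L_-\le\varepsilon$ requires $B>-2\sqrt\varepsilon$ throughout $(\varepsilon,\varepsilon^{1/4}]$, which has probability $O(\varepsilon^{3/8})$ by the reflection principle. Smaller $\varepsilon$ follow by monotonicity.

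### C. Distribution of the number of nonfrozen nodes

Let $\Psi(t,\xi)$ be the probability that $Y$ stays positive after time $t$, given $Y_t=\xi>0$. Groeneboom [15] (see also Theorem 3.1 of [16]) proved that

$$
\lim_{\xi\downarrow0}\frac{\Psi(t,\xi)}{2\xi}=h(t),\qquad h(t):=e^{2t^3/3}\eta(t). \tag{10}
$$

By the Markov property,

$$
\Pr(t-\varepsilon<L\le t)=\int_0^\infty\frac{e^{-(\xi-t^2)^2/2t}}{\sqrt{2\pi t}}\,
\Pr\big(Y\text{ has a zero in }(t-\varepsilon,t]\,\big|\,Y_t=\xi\big)\,\Psi(t,\xi)\,d\xi .
$$

Put $\xi=s\sqrt\varepsilon$. Given $Y_t$, the reversed path is a Brownian bridge plus a smooth function. The middle factor therefore tends to $\Pr(|B_1|>s)$ and is bounded by $Ce^{-cs^2}$. Since $\int_0^\infty s\Pr(|B_1|>s)\,ds=\frac12$, dominated convergence shows that the distribution function of $L$ has the left derivative

$$
G(y)=\frac{e^{-y^3/2}\,h(y)}{\sqrt{2\pi y}}. \tag{11}
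$$

The distribution function and $G$ are continuous, so $G$ is the density of $L$.

We will also need the bounds

$$
2y\le h(y)\le2y+2. \tag{12}
$$

After time $y$, the process is $\xi+B_s+2ys+s^2$. Dropping $s^2$ gives $\Psi\ge1-e^{-4y\xi}$ and hence the lower bound. For the upper bound, require positivity only for $s\le1$ and use $s^2\le s$. The reflection formula with linear drift then gives $h(y)\le\langle(2y+1+B_1)^+\rangle$.

### D. Distribution of the number of relevant nodes

Condition on the frozen nodes and their values, with a central final interval of length $n\ge1$, and put $x=n/N$. The conditioning says that the frozen nodes freeze among themselves and that every other substituted function is nonconstant. The nonfrozen nodes are therefore independent, and their effective inputs have independent uniform sources among the $n$ nonfrozen nodes.

Let $q_j$ be the probability of $j$ effective inputs, $\varphi(s)=\sum_{j\ge1}q_js^j$, and $q=\varphi'(1)-1$. Before conditioning, a substituted function depends on $j$ inputs with probability $O(x^j)$, and on two inputs with probability $(\beta+\gamma)x^2(1+o(1))$. Dividing by the length in (5) gives

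$$
q_{j+1}\le(Cx)^j,\qquad q_2=q+O(x^2),\qquad q=(\beta+\gamma)x\,(1+o(1)). \tag{13}
$$

At fixed $y$, therefore, $q\sqrt n\to a:=\kappa y^{3/2}$.

**An exact formula.** A set $R$ of nonfrozen nodes is the relevant set if and only if three conditions hold:

- all effective inputs of $R$ come from $R$;
- every node of $R$ has an output in $R$;
- the other nonfrozen nodes contain no cycle.

The third condition is independent of the first two. Denote its probability by $A(n,r)$, where $r=|R|$. The first two conditions say that the $r+m$ inputs of $R$ are mapped onto $R$. Counting these maps with Stirling numbers of the second kind gives

$$
\Pr(N_{rel}=r,\ m)=\frac{n!}{(n-r)!\,n^{r+m}}\;[s^{r+m}]\varphi(s)^r\;{r+m\brace r}\,A(n,r), \tag{14}
$$

where $[s^j]$ extracts a coefficient.

To find $A$, declare $R$ active, and activate a node once all its effective inputs are active. There is no cycle outside $R$ exactly when all nodes become active. The mark construction of Section II B applies, now with one value and with marks in $\{1,\dots,n\}$. Let $T_i$ be the largest mark of node $i\notin R$. The $T_i$ are independent with $\Pr(T_i\le j)=\varphi(j/n)$, and

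$$
A(n,r)=\Pr(W_j>0\text{ for }0\le j<n),\qquad W_j=r-j+\#\{i:T_i\le j\}. \tag{15}
$$

The ballot theorem [20] states that if $V_j$ are partial sums of exchangeable nonnegative integers, then $\Pr(V_j<j\text{ for }1\le j\le J\mid V_J)=(1-V_J/J)^+$. Applied to the reversed walk, it gives $A=r/n$ when $\varphi(s)=s$. In general $A\le r/n$, as one sees by keeping only the first effective input of each node.

**A uniform bound.** By (13), the coefficient in (14) is at most $(Cx)^m\binom{r+m-1}{m}$. The Stirling number is the complete symmetric polynomial of degree $m$ in $1,\dots,r$, so it is at most $r^m\binom{r+m-1}{m}$. Since $r+m\le Kr$,

$$
\Pr(N_{rel}=r,\ m)\le\frac rn\,e^{-r(r-1)/2n}\,\frac{(Cr^3/N)^m}{(m!)^2}. \tag{16}
$$

**The limit of $A$.** Let $y$ tend to a positive limit and let $r/\sqrt n\to v>0$. We show that

$$
\sqrt n\,A(n,r)\to\theta_a(v):=v\,e^{av-a^2/6}\Big\langle\exp\Big(-2a\int_0^1X_s\,ds\Big)\Big\rangle . \tag{17}
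$$

Here $X$ is the first-passage bridge, that is, Brownian motion started at $v$ and conditioned to reach zero first at time 1.

Consider first $\varphi(s)=s$. By Donsker's theorem, $W_{\lfloor ns\rfloor}/\sqrt n$ converges to a Brownian bridge from $v$ to 0. The walk conditioned as in (15) is obtained by a cyclic shift at the first visit to a level chosen uniformly among the $r$ lowest ones. The analogous shift, with a level uniform between the minimum and the minimum plus $v$, turns the Brownian bridge into $X$ [21]. This operation is almost surely continuous, so the conditioned walk converges to $X$.

For general $\varphi$ we compute the likelihood ratio with respect to this case. Put $e^{\ell_j}=n[\varphi(j/n)-\varphi((j-1)/n)]$. Uniformly in $j$,

$$
e^{\ell_j}=1+q(2j/n-1)+O(1/n),\qquad \ell_{j+1}-\ell_j=\frac{2q}{n}(1+o(1)).
$$

Using $W_0=r$ and $W_n=0$, summation by parts gives for the logarithm of the likelihood ratio

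$$
\sum_{j=1}^n(W_j-W_{j-1}+1)\ell_j=\sum_{j=1}^n\ell_j-r\ell_1-\sum_{j=1}^{n-1}W_j(\ell_{j+1}-\ell_j).
$$

Since $\sum_je^{\ell_j}=n$, the first term is $-\frac12\sum_j(e^{\ell_j}-1)^2+o(1)$, which tends to $-a^2/6$. The second term tends to $av$. The third is negative on the event in (15) and converges in distribution to $-2a\int_0^1X_s\,ds$. The likelihood ratio is thus bounded on that event, and (17) follows.

**The joint law.** Fix $m$. The coefficient in (14) tends to $e^{-av}(av)^m/m!$. The terms with a node of three or more inputs contribute only $O(r^{m-1}x^m)\to0$. The Stirling number is asymptotic to $(r^2/2)^m/m!$, the contribution of partitions into singletons and $m$ pairs. Hence $\sqrt n$ times (14) converges, locally uniformly in $y$ and $v$, to

$$
f(v,m\mid y)=\frac{(av^3/2)^m}{(m!)^2}\,e^{-v^2/2-av}\,\theta_a(v). \tag{18}
$$

By (16) no probability is lost in the limit. Therefore $(y,v,m)$ converges to the law with density $G(y)f(v,m\mid y)$.

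Groeneboom's first-passage formula ([15], Theorem 2.1; [16], Theorem 1.1) states that $k(z,t)$ equals $z(2\pi t^3)^{-1/2}e^{-z^2/2t}$ times the mean of $e^{-2\,\mathrm{area}}$ for a first-passage bridge from $z$ of duration $t$. Put $t=\kappa^{2/3}y=a^{2/3}$, so that $z=v\sqrt t$ and $z^3=av^3$. By Brownian scaling, (18) written as a density in $z$ is

$$
\sqrt{2\pi t}\;e^{-a^2/6}\,k(z,t)\,\frac{(z^3/2)^m}{(m!)^2}.
$$

Multiplication by (11) gives (4).

### E. Moments and two further estimates

Multiply (16) by $2^m$ and sum over $m$. The result is at most $C(r/n)\exp(-v^2/2+Cz^{3/2})$, where $v^2=z^2/(\kappa^{2/3}y)$. For sufficiently small $c$, summation over $r$ gives, on the event that the final interval is central,

$$
\Pr(z\ge u,\ y\le c\sqrt u)\le Ce^{-u^{3/2}},\qquad
\Pr(m\ge j,\ z\le cj^{2/3})\le Ce^{-j/2}.
$$

The exceptional events do not affect moments, because $y,z,m\le CN$. Together with (9), these bounds show that all moments of $y$, $z$ and $m$ are bounded in $N$. This completes the proof of the main result.

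The first further estimate concerns small $z$. The relevant set contains the cyclic points of the uniform random map formed by the first effective inputs. By (14) with $\varphi(s)=s$, there are exactly $j$ such points with probability at most $j/n$. Hence $\Pr(v\le\varepsilon)\le\varepsilon^2$ at given $n$, and (9) yields

$$
\Pr(z\le\varepsilon)\le C(\varepsilon^{3/8}+N^{-1/40}). \tag{19}
$$

The second estimate is

$$
(v-a)^+\le\theta_a(v)\le\min\big\{v,\ (v-a)^++3(1+a)^{1/3}\big\}. \tag{20}
$$

The bound $\theta_a(v)\le v$ follows from $A\le r/n$. For the other two, write $W_{n-j}=j-V_j$ with $V_j=\#\{i:T_i>n-j\}$. The ratio $V_j/\Pr(T_i>n-j)$ is a reverse martingale with mean $n-r$. By convexity, $\Pr(T_i>n-j)\le(1+q)j/n$. Doob's inequality thus gives $1-A\le(1-r/n)(1+q)$, which proves the lower bound.

For the upper bound, impose $V_j<j$ only for $j\le J=\lfloor\sigma n\rfloor$, where $0<\sigma<1$. Each of the top $J$ values of $T_i$ has probability at least $\varphi'(1-\sigma)/n$. Discard thresholds at random so that all $J$ values have exactly this probability, which can only decrease $V_j$. The ballot theorem and the mean and variance of the resulting binomial variable $V_J$ give

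$$
\theta_a(v)\le(v-a)^++2a\sigma+\sigma^{-1/2}.
$$

The choice $\sigma=(1+a)^{-2/3}$ proves (20).

## III. Number of relevant components

We first show that the random pairing of inputs and outputs used in [7] is exact in the limit. We then count the complex components and the simple loops.

### A. Topology of the relevant subnetwork

By the derivation of (14), the probability of a relevant subnetwork depends only on its size and on the numbers of inputs of its nodes. Given these and the numbers of outputs, all pairings of outputs with inputs are therefore equally likely.

Call a relevant node a *branch node* if it has more than one input or output within the relevant subnetwork. The branch nodes have $e\le3m$ inputs altogether, and the number $r'$ of other relevant nodes satisfies $r'+e=r+m$. Contracting chains gives a pairing of the $e$ outputs and $e$ inputs of the branch nodes, which we call the *skeleton*. Let $S$ be the number of nodes on simple loops.

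Each choice of the skeleton, of the $e$ chain lengths, and of $S$ is realized by exactly $r'!$ pairings. This has three consequences:

- The skeleton is a uniform pairing.
- Independently of it, $S$ and the chain lengths form a uniform composition of $r'$ into $e+1$ nonnegative parts.
- Given these, the simple loops are the cycles of a uniform permutation of $S$ objects.

In particular, for $m\ge1$ and every $s$, the conditional probability of $S=s$ is

$$
\binom{r'-s+e-1}{e-1}\Big/\binom{r'+e}{e}\le\frac{e}{r'+e}\le\frac{3m}{r}. \tag{21}
$$

In the terms of (14) that survive the limit, $m$ nodes have two inputs and $m$ nodes have two outputs. These two sets overlap with probability $O(m^2/r)$. The skeleton is thus asymptotically one of $(3m)!$ equally likely pairings. A topology with multiplicity $\nu$, as tabulated in [7] for $m\le2$, has the limiting probability

$$
\frac{\nu\,p(m)}{(3m)!},\qquad p(m)=\int_0^\infty\!\!\int_0^\infty f(y,z,m)\,dy\,dz .
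$$

Given $(y,z,m)$, the fractions of relevant nodes on the simple loops and on the $3m$ chains are uniformly distributed on the simplex.

### B. Number of complex relevant components

Let $C_{cx}$ be the number of complex components, and put $b_m=(3m)!/(m!)^2$. Each component of the skeleton contains equally many nodes of the two kinds. The exponential formula [22] therefore gives, for the limit law,

$$
\langle u^{C_{cx}}\rangle=\sum_{m\ge0}\frac{p(m)}{b_m}\,[s^m]\Big(\sum_{j\ge0}b_js^j\Big)^{u}, \tag{22}
$$

where the inner series is formal.

Let $G_m$ be the probability that the skeleton is disconnected, and let $\chi_m$ be its mean number of components. Expanding (22) gives $G_1=0$, $G_2=G_3=1/10$ and $G_4=653/7700$, in agreement with [7].

For $m\ge5$, note that the mean number of unions of components with $j$ nodes of each kind is $b_jb_{m-j}/b_m$. The ratio $b_m/b_{m-1}=27(m-1)+6/m$ increases with $m$, so these means decrease in $j$ for $j\le m/2$. Every component other than a largest one has $j\le m/2$. Hence

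$$
G_m\le\chi_m-1\le\frac{b_1b_{m-1}}{b_m}+\Big(\frac m2-1\Big)\frac{b_2b_{m-2}}{b_m}\le\frac{28}{81(m-1)}<\frac1{10}.
$$

For every ensemble satisfying our assumptions, we conclude that

$$
\lim_{N\to\infty}\Pr(C_{cx}\ge2)=\sum_mp(m)G_m\le\frac{1-p(0)-p(1)}{10}. \tag{23}
$$

### C. Total number of relevant components

Let $C_{rel}$ be the number of relevant components, $H_j=\sum_{i=1}^j1/i$, and $\gamma_E$ Euler's constant. We show that

$$
\begin{aligned}
\langle C_{rel}\rangle&=\tfrac13\ln(N/\beta)+\mu(\kappa)+o(1),\\
\mu(\kappa)&=\gamma_E-\tfrac13\ln\kappa+\big\langle\ln z-H_{3m}+\chi_m\big\rangle,
\end{aligned} \tag{24}
$$

where the last average is taken with (4).

A uniform permutation of $S$ objects has on average $H_S$ cycles, so $\langle C_{rel}\rangle=\langle H_S\rangle+\langle C_{cx}\rangle$. Since $C_{cx}\le m$, the second term converges to $\langle\chi_m\rangle$.

Put $M=[N/(\beta+\gamma)]^{1/3}$. By Section III A, $(S+1)/M$ converges in distribution to $zU$. Here $U=1$ if $m=0$, and otherwise $U$ has the density $3m(1-U)^{3m-1}$ on $(0,1)$. In both cases $\langle\ln U\mid m\rangle=-H_{3m}$. The difference $H_S-\ln(S+1)$ is bounded and tends to $\gamma_E$ in probability.

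It remains to check that $\ln[(S+1)/M]$ is uniformly integrable. The upper tail is controlled by the moments of $z$. For the lower tail and $\varepsilon<1$, Eq. (21) gives

$$
\Pr(S+1\le\varepsilon M)\le\Pr(z\le\sqrt\varepsilon)+3\sqrt\varepsilon\,\langle m\rangle .
$$

The event is empty for $\varepsilon<1/M$. By (19), its probability is therefore at most $C\varepsilon^c$ for all $\varepsilon$. This proves (24).

The number of cycles of a uniform permutation of $S$ objects is asymptotically normal with mean and variance $\ln S$ [22]. Both $\ln S-\frac13\ln N$ and $C_{cx}$ are bounded in probability. Hence $(C_{rel}-\frac13\ln N)/(\frac13\ln N)^{1/2}$ converges to a standard normal variable.

## IV. Distribution of complex components

We now evaluate the limit law in three regimes: $\kappa=1$, large $m$, and large $\kappa$.

### A. The case $\kappa=1$

Let $D=\max_{t\ge0}(B_t-t^2)$. The location and the height of this maximum have the joint density $2\eta(y)k(z,y)$ ([15]; Theorem 3.1 of [16]). Comparison with (4) gives, for $\kappa=1$,

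$$
p(m)=\frac{\langle D^{3m}\rangle}{2^{m+1}(m!)^2},\qquad\text{in particular}\quad p(0)=\frac12 . \tag{25}
$$

Exactly half of all large networks with $\gamma=0$ have no complex component. The value reported in [7] is $0.51$.

Two other published fits can be checked. Chernoff's density at the origin is $2\eta(0)^2\approx0.7583$ [16,23], so $\eta(0)\approx0.616$. Equation (11) then gives $G(y)\approx0.246/\sqrt y$ for small $y$, compared with the fit $0.25/\sqrt y$ of [6]. For $\kappa=1$, Eqs. (2)–(4) give $P(0^+)=\eta(0)$, compared with the fitted value $0.62$ of [7].

### B. Large complex components

For any fixed $\kappa\ge1$, put

$$
w=\kappa+\sqrt{\kappa^2+3},\qquad \rho=\frac{w^2(w^2-3)}{(w^2-1)^2}<1 .
$$

We show that, as $m\to\infty$ and $z\to\infty$ respectively,

$$
p(m)\sim\frac{2\sqrt{w^2+3}}{3\sqrt\pi\,(w^2-1)}\;\frac{\rho^m}{\sqrt m}, \tag{26}
$$

$$
\ln P(z)\sim-\sqrt2\,\big(\rho^{-1/2}-1\big)\,z^{3/2}. \tag{27}
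$$

In the product of (11) and (18), substitute $v=sy^{3/2}$ and put $Q(s)=(1+2\kappa s+s^2)/2$. This gives

$$
p(m)=\frac1{\sqrt{2\pi}\,(m!)^2}\int_0^\infty\!ds\,\Big(\frac{\kappa s^3}{2}\Big)^m\int_0^\infty\!dy\;y^{6m+1}e^{-Q(s)y^3}\,h(y)\,\theta_a(v).
$$

By (12) and (20),

$$
h(y)\,\theta_a(v)=2(s-\kappa)^+y^{5/2}+O\big(1+(1+s)y^{3/2}\big).
$$

For the leading term, the $y$ integral is $2(s-\kappa)^+\Gamma(2m+\frac32)/(3Q^{2m+3/2})$. The error terms produce $\Gamma(2m+\frac76)$ and $\Gamma(2m+\frac23)$ instead. They are smaller by a factor $O(m^{-1/3})$, since the Laplace point found below lies in $s>\kappa$. Using $\Gamma(2m+\frac32)/(m!)^2\sim4^m\sqrt{2/\pi}$, we obtain

$$
p(m)\sim\frac2{3\pi}\int_\kappa^\infty\frac{s-\kappa}{Q(s)^{3/2}}\,\Lambda(s)^m\,ds,\qquad \Lambda(s)=\frac{2\kappa s^3}{Q(s)^2}.
$$

The function $\Lambda$ vanishes at zero and decays as $1/s$ at infinity. Its only critical point on $(0,\infty)$ solves $s^2-2\kappa s-3=0$, so it is $s=w$. At this point

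$$
Q=w^2-1,\qquad \Lambda=\rho,\qquad w-\kappa=\frac{w^2+3}{2w},\qquad -(\ln\Lambda)''=\frac{w^2+3}{2w^2(w^2-1)} .
$$

Laplace's method now gives (26).

For (27), sum over $m$ at fixed $z$. This produces the modified Bessel function $I_0(\sqrt{2z^3})$, whose logarithm is asymptotic to $\sqrt2\,z^{3/2}$. The remaining exponent is $-Q(s)y^3=-\sqrt2\,z^{3/2}\Lambda(s)^{-1/2}$, which is largest at $s=w$. By (12) and (20), the other factors are bounded above by powers of $z$, $s$ and $1/s$. Near $s=w$ they are also bounded below by a power of $z$. This proves (27).

The tail of $P(z)$ thus falls faster than the exponential decay inferred in [7]. For $\kappa=1$ we have $\rho=27/32$. For Kauffman's original model, $\kappa=5$ and $\rho\approx0.9903$, so the tail of $p(m)$ is cut off only at $m$ of order 100.

### C. Large $\kappa$

As $\kappa\to\infty$ in the limit law, $m/(2\kappa^2y^3)\to1$ in probability, and

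$$
\mu(\kappa)=-\ln(3\kappa)+1-\langle\ln y\rangle+o(1),\qquad
\langle\ln(1+m)\rangle=2\ln\kappa+O(1). \tag{28}
$$

Here $\langle\ln y\rangle$ does not depend on $\kappa$, by (11).

To prove this, fix $y$, sum (18) over $m$, and use $\theta_a(v)\le v$ and $I_0(u)\le Ce^u/\sqrt{1+u}$. The density of $v$ is then at most

$$
\frac{Cv}{(1+av^3)^{1/4}}\exp\Big[-\frac v2\big(\sqrt v-\sqrt{2a}\big)^2\Big],
$$

with an absolute constant $C$. For $a\ge1$ this is at most $Cve^{-cav}$ when $v\le a$, and at most $Ce^{-c(v-2a)^2}$ when $v\ge a$. The first range has probability $O(a^{-2})$ and contributes $o(1)$ to $\langle|\ln v|\rangle$. Hence $v/2a\to1$ and $\langle\ln v\mid y\rangle=\ln(2a)+o(1)$ as $a\to\infty$.

Given $v$, the variable $m$ has weights $\lambda^{2m}/(m!)^2$ with $\lambda=\sqrt{av^3/2}$. Its second moment is $\lambda^2$, and its mean is $\lambda I_1(2\lambda)/I_0(2\lambda)=\lambda+O(1)$. Therefore $\langle(m-\lambda)^2\rangle=O(\lambda)$. On the range $v\ge a$, Chebyshev's inequality gives $m/\lambda\to1$ and $\langle\ln(1+m)\mid v\rangle=\ln\lambda+o(1)$. On the range $v\le a$ this average is $O(\ln a)$. It follows that $m/2a^2\to1$ and $\langle\ln(1+m)\mid y\rangle=\ln(2a^2)+o(1)$.

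By Section III B, $\chi_m$ is bounded and tends to 1. Thus

$$
\gamma_E+\langle\ln v-H_{3m}+\chi_m\mid y\rangle=1-\ln(3a)+o(1).
$$

For bounded $a$ all these averages are bounded, since the density of $v$ is then at most $Cve^{-cv^2}$. Now insert $a=\kappa y^{3/2}$ and $z=\kappa^{1/3}v\sqrt y$ into (24). Since $\langle|\ln y|\rangle$ is finite, dominated convergence gives (28).

The estimate of [7] lowers the number of components by the mean of $\ln m$, up to a bounded term, and hence by $2\ln\kappa$. The true decrease is $\ln\kappa$. The simple loops do receive only a fraction of order $1/m\sim\kappa^{-2}$ of the relevant nodes, but the number of relevant nodes itself grows in proportion to $\kappa$. This agrees with the direction of the discrepancy in [7], where the estimate falls increasingly below the simulated values as $\gamma$ grows.

## V. Conclusions

We have derived the limit law of the relevant subnetwork of critical random Boolean networks. The main findings are these:

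- The numbers of nonfrozen nodes, relevant nodes, and relevant nodes with two relevant inputs have the explicit joint law (4). The number of inputs and the distribution of functions enter only through the scale $N/\beta$ and the parameter $\kappa$.
- Every topology of complex components has an explicit limiting probability. The number of complex components has the law (22), and it exceeds one with probability below $1/10$.
- The number of relevant components is asymptotically normal, and its mean is given by (24) up to a vanishing error. For large $\kappa$ it decreases as $\ln\kappa$.
- The distribution $p(m)$ decays as $m^{-1/2}\rho^m$ with explicit rate and amplitude, and $\ln P(z)$ decreases as $-z^{3/2}$ with an explicit coefficient.

These results concern relevant nodes as defined by the propagation of frozen values, so they do not depend on the update scheme. They do not exclude that some of these nodes are constant on all attractors. They also do not cover unbounded numbers of inputs, ensembles with $\beta=0$, or ensembles that violate assumption 1.
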